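\documentclass[amsmath,amssymb,aps,reprint]{revtex4-2}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact solution of diluted Apollonian networks: clustering, distances, and a ground-state transition at $p=3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain exact large-size results for the diluted Apollonian network of Souza and Almeida [Phys. Rev. E \textbf{109}, 054311 (2024)], in which the nodes of one binary subnetwork are deleted with probability $p$. The clustering coefficient is given by an explicit series and decreases strictly from $0.828$ to $0$. The average path length does not follow the reported $(\log N)^{3/4}$ law for any $p$. It equals $4(4+p+p^2)/[(4-p)(11+p)]$ times $\log_3N$, up to a term of order one. We also prove that the largest adjacency eigenvalues are those of an Anderson model on finitely many sites, with vanishing additive error. This fixes the exponent of the mean energy gap at $\ln2/(2\ln3)$ and reveals a transition at $p=3/4$. Above it, any surviving corner of the diluted subnetwork captures the ground state, the mean hub occupation drops from $1/2$ to $p^2/2$, and the gap remains bounded with probability $(1-p)^2$.
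\end{abstract}

\maketitle

\textit{Introduction.} Much of network science concerns how the architecture of a graph controls the processes it supports \cite{bocca}. Models with a tunable structural parameter are especially useful here, the best known being that of Watts and Strogatz \cite{watts}. Their asymptotic laws can be hard to infer from simulations, since distances grow only logarithmically with the number of nodes $N$.

The Apollonian network (AN) \cite{andrade} is planar, scale free and highly clustered, and has served as a substrate for electronic localization \cite{cardoso} and Bose-Einstein condensation \cite{oliveira}. Souza and Almeida showed that it splits into two trees, the binary ANs \cite{binary}. They then deleted the nodes of one tree with probability $p$, obtaining a family whose clustering coefficient $C$ runs from $0.828$ to $0$ \cite{source}. From simulations up to the eighth generation they concluded that the other properties are robust. They reported an average path length $l\propto(\log N)^{3/4}$ for all $p$, a gap $\Delta\lambda\propto N^{\theta}$ with $\theta$ going from $0.34$ to $0.26$, and a strongly localized ground state. Recent numerical work finds that the central hub also dominates the spectral edges of the undiluted AN under on-site and hopping disorder \cite{disorder}.

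The closest analytical results concern undiluted networks. Zhang \textit{et al.} \cite{zhang} proved that $l\simeq(4/11)\log_3N$ in the AN, correcting the exponent $3/4$ proposed in Ref.~\cite{andrade}. Distances in randomly grown ANs were obtained by renewal and coupon-collector arguments \cite{albenque,kolossvary}. For those networks, Frieze and Tsourakakis \cite{frieze} showed that the top eigenvalues equal the square roots of the top degrees up to a factor $1+o(1)$. We know of no exact solution of the diluted model for $0<p<1$.

In this letter we derive the large-size behavior of its clustering, distances, degrees, gap and ground state for every $p$. The eigenvalues are located up to an additive $o(1)$, which is the accuracy needed to resolve the gap when several nodes compete. The solution confirms the robustness of the degree exponent and of the localization exponent. It also shows that the path length, the diameter, the position of the ground state and the gap of individual samples all respond to dilution. No simulations are used, and the proofs are given in the Appendixes.

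\textit{Diluted Apollonian networks.} Let $G_0$ be a triangle with corners $a,b,c$. The AN $G_n$ is obtained by inserting a node in each inner face of $G_{n-1}$ and linking it to the three vertices of that face, its \textit{parents}. We write $g(u)$ for the generation of node $u$. The only node of generation 1 is the hub $h$.

Corners $a$ and $b$ carry bit 0, corner $c$ carries bit 1, and each new node receives the modulo-2 sum of the bits of its parents \cite{binary}. The hub thus has bit 1. Each bit-0 node is removed independently with probability $p$ and survives with probability $q=1-p$. We call this choice its \textit{coin} and use the same coins for all $n$. The surviving nodes induce a network with adjacency matrix $\mathbf A$, degrees $k_u$, and $N$ nodes. Since the bit-1 nodes alone number at least $3^n/4$ \cite{binary}, we have $n=\log_3N+O(1)$ in every sample.

Our starting point is the classical four-coloring of the AN. Give $a,b,c,h$ distinct colors, and give each new node the color missing among its parents. The four bits of $a,b,c,h$ have an even sum, so by induction the bit of a node is determined by its color. Two colors have bit 0 and two have bit 1. In particular, every face has a bit-1 vertex and the diluted network is connected.

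A node of generation $g\ge1$ has $s=2^{n-g}$ neighbors of each other color in $G_n$ (Appendix~\ref{apA}). If its bit is $\beta$, its degree after dilution is therefore
\begin{equation}\label{deg}
k=3s-Y,\qquad Y\sim\mathrm{Bin}\big((1+\beta)s,\,p\big).
\end{equation}
For a corner, $s=2^n/3$ up to $O(1)$ corrections. Bit-1 nodes cannot be removed, but they lose neighbors twice as fast as bit-0 nodes. This asymmetry drives the spectral transition.

\textit{Results.} We first consider clustering. Let $T_u$ be the number of triangles at $u$. The coefficient $C$ is the average over surviving nodes of $C_u=2T_u/[k_u(k_u-1)]$, with $C_u=0$ if $k_u=1$. As $n\to\infty$ it converges almost surely to
\begin{equation}\label{C}
C(p)=C(0)-p^2Q(p),
\end{equation}
where, with $s=2^m$,
\begin{align}
C(0)&=\sum_{m\ge0}\frac{2}{3^{m+1}}\,\frac{2(2s-1)}{s(3s-1)}\approx0.828,\\
Q(p)&=\frac{2}{2-p}\sum_{m\ge0}\frac{\delta_1(s)+q\,\delta_0(s)}{3^{m+1}}.\label{Q}
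\end{align}
Here $\delta_\beta(1)=\beta$, and for $s\ge2$
\begin{equation}\label{delta}
\delta_\beta(s)=\frac{2(2s-1)(s-1)}{3s-1}\,
\E\frac{1}{(3s-2-Y')(3s-3-Y')},
\end{equation}
with $Y'\sim\mathrm{Bin}((1+\beta)s-2,p)$.

The function $Q$ is nondecreasing, with $Q(0)\approx0.359$ and $Q(1)=C(0)$. Hence each target value in $[0,C(0)]$ is attained by exactly one $p$. The absence of a linear term in Eq.~(\ref{C}) explains the plateau observed in Ref.~\cite{source}. The series gives $C(1/2)\approx0.703$, in agreement with the value $0.7$ found there.

Next comes the average $l$ of the shortest-path length $d(u,u')$ over distinct surviving nodes. In Appendix~\ref{apB} we prove that
\begin{equation}\label{l}
l=\frac{4(4+p+p^2)}{(4-p)(11+p)}\,\log_3N+O(1),
\end{equation}
where the remainder has a second moment bounded uniformly in $n$. The growth is thus exactly logarithmic throughout the family, including the tree at $p=1$. The prefactor increases strictly from the known value $4/11$ \cite{zhang} to $2/3$.

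The diameter is far more fragile. It is $2n/3+O(1)$ in the AN \cite{zhangdiam} and $2n+O(1)$ in the binary ANs \cite{binary}. We find that the change occurs entirely at $p=0$: almost surely,
\begin{equation}\label{diam}
\text{diameter}=2n+O(1)\qquad\text{for every }p>0,
\end{equation}
with a sample-dependent constant. Any positive dilution therefore triples the diameter asymptotically.

The limiting degree distribution is the mixture of the laws in Eq.~(\ref{deg}) with $s=2^m$ and weights $2q^{1-\beta}3^{-m-1}/(2-p)$. Since $s\le k\le3s$, its cumulative form lies between two constant multiples of $k^{-\gamma}$, with $\gamma=\ln3/\ln2$ for all $p$. This proves the degree exponent reported in Ref.~\cite{source}. The average degree converges almost surely to
\begin{equation}\label{k}
\langle k\rangle=\frac{2(6-6p+p^2)}{2-p}.
\end{equation}
The cubic $6-2\gamma p+2(\gamma-2)p^3$ proposed there is a close approximation to Eq.~(\ref{k}), but it is not exact. At $p=1/2$, for instance, $\langle k\rangle=13/3$.

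We now turn to the eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\mathbf A$. The ground state $\ket v$ is the normalized eigenvector of $\lambda_1$, and the gap is $\Delta\lambda=\lambda_1-\lambda_2$. Let $S$ be the set of surviving nodes of generation at most $r$, and define on $S$ the Anderson Hamiltonian
\begin{equation}\label{H}
H_{uu}=\sqrt{k_u}+\frac{T_u}{k_u},\qquad H_{uu'}=\frac12A_{uu'}\quad(u\neq u').
\end{equation}
Given $j$, fix a sufficiently large $r$, independent of $n$. We prove in Appendix~\ref{apC} that, for \textit{every} realization of the coins,
\begin{equation}\label{edge}
\lambda_i(\mathbf A)=\lambda_i(\mathbf H)+O(n^22^{-n/2}),\qquad i\le j.
\end{equation}
Even the undiluted case is informative. Equation (\ref{edge}) gives $\lambda_1=\sqrt{3\cdot2^{n-1}}+2$, $\lambda_2=2^{n/2}+3$ and $\lambda_{3,4}=2^{n/2}+3/2$, each up to $o(1)$.

For general $p$, Eq.~(\ref{deg}) shows that $k_u\simeq w_u2^n$ for the old nodes, with
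\begin{equation}\label{w}
w_h=\frac{3-2p}{2},\qquad w_a=w_b=\frac{3-p}{3}.
\end{equation}
These levels cross at $p_c=3/4$. Let $\nu\in\{0,1,2\}$ be the number of survivors among $a$ and $b$. We describe the ground state through $P_{\rm hub}=v_h^2$ and the participation ratio $\xi=(N\sum_uv_u^4)^{-1}$. Appendix~\ref{apD} establishes the following limits in distribution, conditional on $\nu$.

(i) If $p<3/4$, or if $\nu=0$, then $P_{\rm hub}\to1/2$ and $N\xi\to4$. The gap is of order $2^{n/2}$.

(ii) If $p>3/4$ and $\nu=1$, then $P_{\rm hub}\to0$. The surviving corner carries weight $1/2$, $N\xi\to4$, and the gap is again of order $2^{n/2}$.

(iii) If $p>3/4$ and $\nu=2$, then $P_{\rm hub}\to0$, $v_a^2+v_b^2\to1/2$, and
\begin{equation}\label{two}
\Delta\lambda\to\sqrt{1+\zeta^2},\qquad N\xi\to\frac{8(1+\zeta^2)}{1+2\zeta^2},
\end{equation}
where $\zeta$ is a centered Gaussian of variance $pq/[2(3-p)]$.

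(iv) Let $p=3/4+x\,2^{-n/2}$ with $x$ fixed, and let $\nu\ge1$. In the basis $(h,a,b)$, set
\begin{equation}\label{M}
\mathbf M=\begin{pmatrix}
Z_h/4&1/2&1/2\\
1/2&\mu+Z_a/\sqrt{48}&1/2\\
1/2&1/2&\mu+Z_b/\sqrt{48}
\end{pmatrix},
\end{equation}
omitting the row and column of a removed corner. The $Z$'s are independent standard Gaussians and $\mu=7/12+2x/(3\sqrt3)$. Then $\Delta\lambda$ converges to the gap of $\mathbf M$. If $\phi$ is the top unit eigenvector of $\mathbf M$, then $P_{\rm hub}\to\phi_h^2/2$ and $N\xi\to4/\sum_u\phi_u^4$.

Since $\nu=0$ has probability $p^2$, the mean hub occupation is discontinuous:
\begin{equation}\label{jump}
\lim_{n\to\infty}\E P_{\rm hub}=
\begin{cases}1/2,&p<3/4,\\ p^2/2,&p>3/4.\end{cases}
\end{equation}
The probability that the gap stays of order one is $0$ below $p_c$, $7/16$ at $p_c$, and $(1-p)^2$ above it.

The averaged exponents do not detect any of this. For every $p$, the ratio $\E\Delta\lambda/2^{n/2}$ tends to a positive constant and the limit of $N\xi$ lies in $[4,12]$. The exponents in $\E\Delta\lambda\propto N^\theta$ and $\xi\propto N^{-\eta}$ are therefore
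\begin{equation}\label{theta}
\theta=\frac{\ln2}{2\ln3}\approx0.3155,\qquad\eta=1.
\end{equation}

The transition window shrinks only as $N^{-\theta}$. Extrapolating the resonance condition $\mu=0$ to $n=5,\dots,8$ places it at $p\approx0.48$--$0.66$. Our error bounds do not control such small sizes, but this suggests that the decrease of $P_{\rm hub}$ noted in Ref.~\cite{source} is in part a precursor of Eq.~(\ref{jump}).

\textit{Conclusions.} We have replaced the fitted laws of the diluted AN by exact ones. The clustering coefficient can be tuned uniquely to any admissible value while the exponents $\gamma$, $\theta$ and $\eta$ stay fixed. This is the precise sense in which the network is robust.

Other quantities are not preserved. Typical distances are logarithmic, with a prefactor that grows by $11/6$ across the family, and the diameter jumps as soon as $p>0$. Beyond $p=3/4$ the ground state abandons the hub in a fraction $1-p^2$ of the samples, although the hub itself is never removed. Whether the gap diverges is then decided by the coins of just two nodes. Since the condensation temperature of the AN was found to scale with the gap \cite{oliveira}, it would be interesting to see how this lack of self-averaging affects a Bose gas.

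\appendix

\section{Local structure and clustering\label{apA}}

We use three properties of $G_n$.

(P1) \textit{A node of generation $g\ge1$ has $s=2^{n-g}$ neighbors of each other color, and within its neighborhood each pair of colors is joined by $2s-1$ edges. For a corner this holds with $s=2^n/3$, up to $O(1)$.}

The neighbors lie on a ring (a path, for a corner) along which three colors repeat with period 3. Each generation inserts the third color between consecutive neighbors. This preserves the periodicity and doubles the number of links of the ring or path. Each inserted node brings one edge to each of the other two colors. The number of edges between two colors thus remains one less than the number of neighbors having those colors.

(P2) \textit{Two distinct nodes have at most $2n+3$ common neighbors.}

A common neighbor younger than both is inserted in a face bordering the edge between them, which happens at most twice per generation. Any other common neighbor is a parent of the younger node or, if both nodes are corners, the third corner.

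(P3) \textit{The fraction of the $3^{g-1}$ nodes of generation $g\ge1$ having bit 1 is $[1+(-1/3)^{g-1}]/2$.}

Consider a uniformly random nested sequence of faces $F_0\supset F_1\supset\cdots$, with $F_t$ a face of $G_t$. One obtains $F_{t+1}$ by replacing a random vertex of $F_t$ with the node inserted in $F_t$. The color $z_t$ missing from $F_t$ is the color of that node, and $z_{t+1}$ is the color of the replaced vertex. Thus $z_t$ is a simple random walk on the four colors, started at the color of $h$. Its bit flips with probability $2/3$ at each step, which gives (P3).

Now let $X_u$ be any uniformly bounded quantity determined by the coins of $u$ and its neighbors. Two such variables are independent unless the corresponding closed neighborhoods meet. Writing $\hat k_x$ for the degree in $G_n$, we get
\begin{equation}
\mathrm{Var}\sum_uX_u=O\Big(\sum_x(\hat k_x+1)^2\Big)=O(4^n).
\end{equation}
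By the Chebyshev inequality and the Borel-Cantelli lemma, $3^{-n}\sum_u(X_u-\E X_u)\to0$ almost surely. It therefore suffices to compute expectations.

By (P3), the nodes with $n-g=m$ and a given bit form a limiting fraction $3^{-m-1}$ of $G_n$. A fraction $(1+q)/2$ of $G_n$ survives. This gives the weights quoted for the degree distribution. The expected number of surviving edges from a node to its parents is $1+2q$ for bit 1 and $q(2+q)$ for bit 0. Hence $\langle k\rangle\to2(1+4q+q^2)/(1+q)$, which is Eq.~(\ref{k}).

For the clustering, condition on the number $Y$ of removed neighbors of a surviving node of bit $\beta$. They form a uniformly random subset of its bit-0 neighbors. Counting the surviving edges in the neighborhood with (P1), we obtain
\begin{equation}
\E[T|Y]=(2s-1)\Big[1+2\,\frac{s-Y}{s}\Big]
\end{equation}
for $\beta=0$, and
\begin{equation}
\E[T|Y]=(2s-1)\frac{2s-Y}{s}+\frac{(2s-Y)(2s-Y-1)}{2s}
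\end{equation}
for $\beta=1$. Both cases read
\begin{equation}
2\E[T|Y]=\frac{2(2s-1)(3s-2Y)+\beta Y(Y-1)}{s}.
\end{equation}
Let $c(s)=2(2s-1)/[s(3s-1)]$. With $k=3s-Y$ one has $(3s-1)(3s-2Y)=k(k-1)-Y(Y-1)$. For $s\ge2$ it follows that
\begin{equation}
\E[C_u|Y]=c(s)-\Big[c(s)-\frac\beta s\Big]\frac{Y(Y-1)}{k(k-1)}.
\end{equation}

If $Y\sim\mathrm{Bin}(L,p)$, then for any function $\psi$,
\[
\E[Y(Y-1)\psi(Y)]=L(L-1)p^2\,\E\psi(Y'+2),
\]
where $Y'\sim\mathrm{Bin}(L-2,p)$. For $L=(1+\beta)s$, the product $[c(s)-\beta/s]L(L-1)$ equals $2(2s-1)(s-1)/(3s-1)$ for both bits. Hence $\E C_u=c(s)-p^2\delta_\beta(s)$. For $s=1$ the neighbors are mutually adjacent, so $C_u=1$ unless $\beta=1$ and both bit-0 neighbors are removed. This gives $\delta_\beta(1)=\beta$. Summing with the weights above proves Eqs.~(\ref{C})--(\ref{delta}).

The quantity averaged in Eq.~(\ref{delta}) increases with $Y'$. Thus both $\delta_\beta$ are nondecreasing in $p$, and $\delta_1\ge\delta_0$. The relative weight $1/(2-p)$ of $\delta_1$ in Eq.~(\ref{Q}) also increases with $p$. So $Q$ is nondecreasing, and $C$ is continuous and strictly decreasing.

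\section{Distances along nested faces\label{apB}}

We extend the renewal approach of Refs.~\cite{albenque,kolossvary} to faces with removed vertices.

Let $f(u)=d(h,u)$. For $t\ge1$, let $D_t$ be the minimum of $f$ over the surviving vertices of $F_t$. Every path from $h$ into $F_t$ meets one of these vertices, so the node inserted in $F_t$, if it survives, has $f=D_t+1$. In particular, $f(u)\le\max\{g(u),1\}$.

The surviving vertices of $F_t$ are mutually adjacent, so each has $f=D_t$ or $f=D_t+1$. Call those with $f=D_t$ \textit{active}. New nodes are inactive. The value of $D_t$ increases by one precisely when the last active vertex is replaced, and all surviving vertices then become active. We call this a \textit{renewal}. Upon averaging over the coins, the unordered list of the bits and marks (active, inactive, removed) of the three vertices is a finite Markov chain.

\textit{Growth rate.} Just after a renewal the state is $(i,j)$, where $i$ counts the bit-1 vertices and $j$ the surviving bit-0 vertices. The next renewal occurs when the walk $z_t$ has visited all $i+j$ active colors. Its mean waiting time is $\tau=3[1+1/2+\dots+1/(i+j)]$.

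The three colors of the face are first visited in uniformly random order. At the next renewal, the missing color is the active color visited last. A removed vertex is still in the face exactly if its color has not been visited. Every other bit-0 vertex is new, with a coin independent of the walk. Let $[i,j]$ denote the outcome with $i$ bit-1 vertices and $j$ new bit-0 vertices. It becomes the state $(i,j')$ with $j'\sim\mathrm{Bin}(j,q)$.

Enumerating the six orders gives Table~\ref{tab}. Take the state $(1,1)$ as an example, with vertices $1$, $0$ and $\times$ (removed). The order $(1,0,\times)$ gives $[2,0]$, and $(0,1,\times)$ gives $[1,1]$. The two orders ending in $0$ give $[2,1]$, and the two ending in $1$ give $[1,2]$.

\begin{table}
\caption{Outcome probabilities between renewals, mean waiting times $\tau$, and unnormalized stationary weights $\pi$.\label{tab}}
\begin{ruledtabular}
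\begin{tabular}{cccccccc}
state&$[1,2]$&$[1,1]$&$[1,0]$&$[2,1]$&$[2,0]$&$\tau$&$\pi$\\ \hline
$(2,1)$&2/3&0&0&1/3&0&11/2&$q^2$\\
$(2,0)$&2/3&1/3&0&0&0&9/2&$3pq/2$\\
$(1,2)$&1/3&0&0&2/3&0&11/2&$q^2$\\
$(1,1)$&1/3&1/6&0&1/3&1/6&9/2&$3pq$\\
$(1,0)$&1/3&1/3&1/3&0&0&3&$3p^2$
\end{tabular}
\end{ruledtabular}
\end{table}

With the weights $\pi$ of the table, the total flows into the five outcomes are $1$, $p$, $p^2$, $q$ and $pq/2$. Tossing the new coins turns these into
\[
q\cdot q,\quad pq+\tfrac12pq,\quad q^2,\quad 2pq+pq,\quad p^2+p^2+p^2
\]
for the five states in order. Hence $\pi$ is stationary.

For $p<1$ the state $(1,2)$ is accessible from every state and has possible return times 3 and 4. For $p=1$ the state $(1,0)$ is accessible from every state and has possible return time 1. The step-by-step chain therefore has a single, aperiodic recurrent class, and it converges at a geometric rate $\rho<1$. The stationary mean of $D_{t+1}-D_t$ is
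\begin{equation}\label{omega}
\omega=\frac{\sum\pi}{\sum\pi\tau}
=\frac{2q^2+\frac92pq+3p^2}{11q^2+\frac{81}4pq+9p^2}
=\frac{2(4+p+p^2)}{(4-p)(11+p)}.
\end{equation}

\textit{From nested faces to node averages.} Let $\chi$ indicate the survival of the node inserted in $F_{g-1}$, and let $t\le i\le g-2$. Given the chain up to time $i+1$, the mean of $\chi$ is a constant plus $O(\rho^{g-i})$. Given the chain up to time $t$, the mean of $D_{i+1}-D_i-\omega$ is $O(\rho^{i-t})$. The conditional mean of their product, given the chain up to time $t$, is therefore $O(\rho^{g-i}+\rho^{i-t})$. This has a bounded sum over $i$.

For a face $F$ of $G_t$, let $\Phi(F)$ be the sum of $f(u)-\omega g(u)$ over the surviving nodes strictly inside $F$. Since $D_t\le t$, the previous estimate yields
\begin{equation}\label{Phi}
\E[\Phi(F)\,|\,\text{coins of generations}\le t]=O(t\,3^{n-t}).
\end{equation}

Say that two nodes \textit{split at level $t$} if they lie inside distinct faces of $G_t$ contained in the same face of $G_{t-1}$. There are $6\cdot3^{t-1}$ ordered pairs of such faces. Only $O(n3^n)$ pairs of nodes never split: either one of them has generation at most 1, or one lies in the face where the other was inserted.

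Let $\Phi$ be the sum of $\Phi(F)$ over the three faces of $G_1$. The sums in distinct faces of $G_t$ are independent given the coins of generations up to $t$. Expanding $\Phi^2$ by splitting level and using Eq.~(\ref{Phi}), we get
\begin{equation}\label{Phi2}
\E\Phi^2=O\Big(\sum_t3^tt^29^{n-t}+n^33^n\Big)=O(9^n).
\end{equation}

If $u$ and $u'$ split at level $t$, a shortest path between them meets a node $x$ of generation at most $t$, and $f(x)\le t$. The triangle inequality then gives
\begin{equation}\label{tri}
f(u)+f(u')-2t\le d(u,u')\le f(u)+f(u').
\end{equation}
The errors add up to $O(\sum_tt\,3^t9^{n-t}+n^23^n)=O(9^n)$ over all pairs. Moreover, $N\ge3^n/4$ and $\sum_u[n-g(u)]=O(3^n)$. In every sample we thus have
\begin{equation}
l=\frac2N\sum_uf(u)+O(1)=2\omega n+\frac{2\Phi}{N}+O(1).
\end{equation}
Together with Eqs.~(\ref{omega}) and (\ref{Phi2}), this proves Eq.~(\ref{l}).

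\textit{Diameter.} The upper bound $2n$ follows from $f\le n$. For the lower bound let $p>0$. Inside a face of $G_1$, follow nested faces whose missing color alternates between the two bit-0 colors. Each step creates a bit-0 node with a new coin, so almost surely two consecutive ones are removed.

At that point replace a bit-1 vertex. The resulting face has two removed vertices and one bit-1 vertex. From then on, always replace the bit-1 vertex. Every step is a renewal, so we reach a node of generation $n$ with $f=n-O(1)$. Doing this in two different faces of $G_1$ and applying Eq.~(\ref{tri}) with $t=1$ proves Eq.~(\ref{diam}).

\section{Reduction of the spectral edge\label{apC}}

We use star states as trial vectors, as in the two-star toy model of Ref.~\cite{source} (see also Ref.~\cite{goltsev} on competing hubs). The task is to control their coupling to the rest of the network. All constants below depend only on $r$.

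Choose $r_0\ge2$ such that at least $j$ bit-1 nodes have generation at most $r_0$. Fix $r\ge r_0+5$ and set $\Lambda=2^{(n-r_0)/2}$. By (P1), for large $n$ those $j$ nodes have $k_u\ge\Lambda^2$, and every node of $S$ has degree of order $2^n$, whatever the coins. With $R$ the set of the other survivors, write
\begin{equation}
\mathbf A=\begin{pmatrix}\mathbf A_S&\mathbf B\\ \mathbf B^{\mathsf T}&\mathbf A_R\end{pmatrix}.
\end{equation}
Let $b_u$ be the row of $\mathbf B$ indexed by $u\in S$, viewed as a column vector. We need four estimates.

First, we use the standard edge-orientation bound \cite{hayes}. Write $\mathbf A_R=\mathbf L+\mathbf L^{\mathsf T}$, where $\mathbf L$ links each node to its parents. The row sums of $\mathbf L$ are at most 3 and its column sums are at most $3\cdot2^{n-r-1}$. Since $\|\mathbf L\|^2$ is at most the product of these bounds,
\begin{equation}\label{AR}
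\|\mathbf A_R\|\le6\cdot2^{(n-r-1)/2}\le\tfrac34\Lambda.
\end{equation}

Second, (P2) shows that $\boldsymbol\Gamma=\mathbf B\mathbf B^{\mathsf T}$ equals $\mathrm{diag}(k_u)+O(n)$. For matrices $\mathbf X,\mathbf Y\ge\kappa>0$ one has $\|\mathbf X^{1/2}-\mathbf Y^{1/2}\|\le\|\mathbf X-\mathbf Y\|/(2\sqrt\kappa)$. Hence
\begin{equation}\label{Gam}
\boldsymbol\Gamma^{1/2}=\mathrm{diag}(\sqrt{k_u})+O(n2^{-n/2}).
\end{equation}

Third, each entry of $\mathbf A_Rb_u$ is at most $2n+3$ by (P2). The node $u$ has at most $2^g$ neighbors of generation $g>r$, each of degree at most $3\cdot2^{n-g}$. The entries therefore sum to at most $3n2^n$, and
\begin{equation}\label{leak}
\|\mathbf A_Rb_u\|^2=O(n^22^n).
\end{equation}

Fourth, we claim that
\begin{equation}\label{BAB}
\mathbf B\mathbf A_R\mathbf B^{\mathsf T}=\mathrm{diag}(2T_u)+O(n^2).
\end{equation}
A diagonal entry counts twice the triangles at $u$ that avoid the other nodes of $S$, and (P2) shows that only $O(n)$ triangles are missed. For $u\ne u'$, the entry counts paths $u,x,y,u'$ with $x,y\in R$. If $y$ is younger than $x$, both $x$ and $u'$ are parents of $y$ and are therefore adjacent. Then $x$ is a common neighbor of $u$ and $u'$, while $y$ is a common neighbor of $x$ and $u'$. This leaves at most $(2n+3)^2$ choices. The case in which $x$ is younger is symmetric.

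Now define the isometries
\begin{equation}
\mathbf W=\mathbf B^{\mathsf T}\boldsymbol\Gamma^{-1/2},\qquad
\mathbf U=\frac1{\sqrt2}\begin{pmatrix}\mathbf 1\\ \mathbf W\end{pmatrix}.
\end{equation}
Direct multiplication gives
\begin{equation}\label{AU}
\mathbf A\mathbf U=\mathbf U\boldsymbol\Gamma^{1/2}
+\frac1{\sqrt2}\begin{pmatrix}\mathbf A_S\\ \mathbf A_R\mathbf W\end{pmatrix}.
\end{equation}
With respect to the range of $\mathbf U$ and its orthogonal complement, let $\mathbf A$ have diagonal blocks $\mathbf H'$ and $\mathbf A'$, and off-diagonal block $\mathbf E$. Equations (\ref{leak}) and (\ref{AU}) give $\|\mathbf E\|=O(n)$. Equations (\ref{Gam}) and (\ref{BAB}) give
\begin{align}
\mathbf H'&=\boldsymbol\Gamma^{1/2}+\tfrac12\big(\mathbf A_S+\mathbf W^{\mathsf T}\mathbf A_R\mathbf W\big)\nonumber\\
&=\mathbf H+O(n2^{-n/2}).
\end{align}
In particular, $\lambda_j(\mathbf H')\ge\Lambda-O(1)$.

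A vector with parts $x_S$ and $x_R$ lies in the complement exactly when $\mathbf W^{\mathsf T}x_R=-x_S$. Its cross term is then $2x_S^{\mathsf T}\mathbf Bx_R=-2x_S^{\mathsf T}\boldsymbol\Gamma^{1/2}x_S\le0$. By Eq.~(\ref{AR}), for large $n$,
\begin{equation}
\lambda_1(\mathbf A')\le\max\{\|\mathbf A_S\|,\|\mathbf A_R\|\}\le\tfrac34\Lambda.
\end{equation}

We finish with a quadratic perturbation bound of a familiar type \cite{li}. For $\delta=\Lambda/5$, the inequality $2x^{\mathsf T}\mathbf Ey\le\|\mathbf E\|^2\|x\|^2/\delta+\delta\|y\|^2$ shows that
\begin{equation}
\mathbf A\le\big(\mathbf H'+\|\mathbf E\|^2/\delta\big)\oplus(\mathbf A'+\delta).
\end{equation}
The top $j$ eigenvalues on the right belong to the first block. Combining this with Cauchy interlacing, we get
\begin{equation}
0\le\lambda_i(\mathbf A)-\lambda_i(\mathbf H')\le\|\mathbf E\|^2/\delta,\qquad i\le j,
\end{equation}
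which proves Eq.~(\ref{edge}).

For the ground state, write $v=\mathbf Ux+y$ with $y$ in the complement. The eigenvalue equation gives $y=(\lambda_1-\mathbf A')^{-1}\mathbf E^{\mathsf T}x$ and $(\mathbf H'-\lambda_1)x=-\mathbf Ey$. Therefore
\begin{equation}
\|y\|=O(n2^{-n/2}),\quad\|(\mathbf H-\lambda_1)x\|=O(n^22^{-n/2}).
\end{equation}
If the gap of $\mathbf H$ is bounded away from zero, then $x=\pm\phi+o(1)$, where $\phi$ is the top unit eigenvector of $\mathbf H$. All entries of $\mathbf Wx$ are $O(2^{-n/2})$, so
\begin{equation}\label{vec}
v_u^2=\tfrac12\phi_u^2+o(1)\ \ (u\in S),\quad
\sum_uv_u^4=\tfrac14\sum_{u\in S}\phi_u^4+o(1).
\end{equation}

\section{Competition between the hub and the corners\label{apD}}

Take $j=2$ and condition on the finitely many coins of generations up to $r$. This affects $k_u$ by $O(1)$ and $T_u$ by $O(n)$. For $u\in S$ with bit $\beta$, and $s$ as in (P1), put $w_u=[3-(1+\beta)p]\,s/2^n$. This does not depend on $n$.

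By Eq.~(\ref{deg}), $k_u$ has mean $w_u2^n+O(1)$ and variance $(1+\beta)spq+O(1)$. Different nodes share only $O(n)$ coins by (P2). Discarding the shared coins and applying the central limit theorem shows that the fluctuations of the degrees, on the scale $2^{n/2}$, are asymptotically independent Gaussians.

By (P1), the mean of $T_u$ is $2s(2q+q^2)+O(n)$ for $\beta=1$ and $2s(1+2q)+O(n)$ for $\beta=0$. The count $T_u$ depends on $O(2^n)$ coins, each of which changes it by at most $2n+3$. The Efron-Stein inequality therefore bounds its variance by $O(n^22^n)$. Jointly in distribution, we obtain
\begin{equation}\label{pot}
H_{uu}-2^{n/2}\sqrt{w_u}\to\epsilon_\beta+\sigma_\beta Z_u,
\end{equation}
with independent standard Gaussians $Z_u$ and
\begin{align}
\epsilon_1&=\frac{2q(3-p)}{3-2p},&\sigma_1^2&=\frac{pq}{2(3-2p)},\\
\epsilon_0&=\frac{2(3-2p)}{3-p},&\sigma_0^2&=\frac{pq}{4(3-p)}.
\end{align}
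The same argument applies when $p$ depends on $n$ and tends to $3/4$.

The matrix $\mathbf H$ has fixed size and bounded hopping. Nodes with different $w_u$ have energies separated by order $2^{n/2}$, so they decouple as $n\to\infty$. Only the block with the largest surviving $w_u$ matters for the ground state.

Besides the values in Eq.~(\ref{w}), we have $w_c=(3-2p)/3<w_h$. The two bit-0 nodes $a',b'$ of generation 2 have $w=(3-p)/4$. This is below $w_a$, and it is below $w_h$ whenever they can survive, that is, for $p<1$. Every remaining node has $w\le\max\{(3-2p)/4,(3-p)/8\}<w_c$. Finally,
\begin{equation}
w_h-w_a=\frac{3-4p}{6}.
\end{equation}

In case (i) the top block is $\{h\}$, and in case (ii) it is the surviving corner. The gap of $\mathbf H$ is then of order $2^{n/2}$, and Eqs.~(\ref{edge}) and (\ref{vec}) give the stated limits.

In case (iii) the top block is $\{a,b\}$. After a common shift it converges to
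\begin{equation}
\frac12\begin{pmatrix}\zeta&1\\1&-\zeta\end{pmatrix},\qquad\zeta=\sigma_0(Z_a-Z_b).
\end{equation}
Its gap is $\sqrt{1+\zeta^2}$, and its top eigenvector has weights $(1\pm\zeta/\sqrt{1+\zeta^2})/2$. This yields Eq.~(\ref{two}).

In case (iv) the hub and the surviving bit-0 corners form a single block. At $p=3/4$ we have $\epsilon_0-\epsilon_1=4/3-3/4=7/12$, $\sigma_1^2=1/16$ and $\sigma_0^2=1/48$. Also,
\begin{equation}
2^{n/2}\big(\sqrt{w_a}-\sqrt{w_h}\big)\to\frac{2x}{3\sqrt3}.
\end{equation}
The shifted block thus converges to $\mathbf M$. The off-diagonal entries of $\mathbf M$ are positive, so its top eigenvalue is simple by the Perron-Frobenius theorem. Equation (\ref{vec}) then applies with probability tending to one. At $p=3/4$, the event $\nu\ge1$ has probability $7/16$.

In all cases the limit of $\phi$ is supported on at most three nodes, so the limit of $N\xi$ lies in $[4,12]$. Equation (\ref{jump}) follows by bounded convergence.

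It remains to average the gap. By Eqs.~(\ref{edge}) and (\ref{pot}), $2^{-n/2}\Delta\lambda$ converges in probability to $\sqrt{w^{(1)}}-\sqrt{w^{(2)}}$, where $w^{(1)}\ge w^{(2)}$ are the two largest values among the survivors. The ratio is uniformly bounded by Eq.~(\ref{edge}), so its mean also converges. At $p=0$ the limit is $\sqrt{3/2}-1$. For $p>0$, the nodes $a,b,a',b'$ are all removed with probability $p^4$, so the limiting mean is at least $p^4(\sqrt{w_h}-\sqrt{w_c})>0$. Since $2^{n/2}$ is of order $N^{\ln2/(2\ln3)}$, this proves Eq.~(\ref{theta}).

\end{document}
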